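\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\vB}{\vec{\mathbf{B}}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Ci}{C^\infty(\mathbb{T}^d_\theta)}
\newcommand{\Li}{L_\infty(\mathbb{T}^d_\theta)}
\newcommand{\Lt}{L_2(\mathbb{T}^d_\theta)}

\begin{document}

\title[Local invariants of non-commutative tori: a short proof]{Local invariants of conformally deformed non-commutative tori: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

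\begin{abstract}
We give a short proof of the formula of van Nuland, Sukochev and Zanin for the local invariants (heat kernel coefficients) of a conformally deformed non-commutative $d$-torus, in every order and every dimension. The recursion behind the formula is solved by a Cauchy integral over one fixed circle. The same integral produces approximate solutions of the heat equation. Hence the existence of the heat trace expansion, which was an input to the original proof, is obtained together with its coefficients. Self-adjointness is not needed.
\end{abstract}

\maketitle

\section{Introduction}

On a non-commutative space, curvature is usually defined as a coefficient in the small-time expansion of a heat trace. One would therefore like to have formulas for these coefficients that hold in all orders, with proofs that are easy to check.

We work on the non-commutative $d$-torus, whose notation is recalled in Section \ref{sct:NCT}, and consider the operators
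\begin{align}\label{eq:P}
P=\lambda_l(x)\Delta+\sum_{i=1}^d\lambda_l(a_i)D_i+\lambda_l(a),\qquad x,a_i,a\in\Ci,
\end{align}
in which $x$ is positive and invertible. The conformally deformed Laplacian $\lambda_l(x^{1/2})\Delta\lambda_l(x^{1/2})$ is of this form. The local invariants of $P$ are the elements $I_k(P)$ determined by
\begin{align}\label{eq:expansion}
{\rm Tr}(\lambda_l(y)e^{-tP})\sim\sum_{k\in2\mathbb Z_+}t^{\frac{k-d}{2}}\tau(y\,I_k(P)),\quad t\downarrow0\qquad(y\in\Li).
\end{align}

The study of these invariants goes back to Connes and Tretkoff \cite{CT}. For conformal Laplacians, $I_2$ was computed in \cite{CM,FK2} for $d=2$ and in \cite{FK4} for $d=4$, and $I_4$ was computed in \cite{CF} for $d=2$. These papers use pseudodifferential calculus and a rearrangement lemma. Lesch \cite{Lesch} explained the resulting functions in terms of divided differences; see also \cite{Liu}. Iochum and Masson \cite{IM1,IM2} treated matrix-valued operators and rational tori. They take the existence of the expansion from elliptic theory and compute its coefficients from a formal Volterra series, as was done earlier in \cite{AB}.

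A formula for all $k$, $d$ and $\theta$ was found by van Nuland, Sukochev and Zanin \cite[Theorem 3.3]{vNSZ}. It expresses $I_k(P)$ through multilinear maps $\bT^{x,m}_f$, which are built recursively from multiple operator integrals. Their proof, the only one known to us, has two stages. The first is the paper \cite{SZ}, which also covers non-conformal metrics. There \eqref{eq:expansion} is established for self-adjoint $P$, with $I_k(P)$ given as an integral of resolvents. This takes resolvent estimates along an unbounded contour, a vector-valued Poisson formula and, to get past order $t^0$, a tensoring argument. The second stage is \cite[Sections 4--7]{vNSZ}. There the recursion is shown combinatorially to be consistent, and the resolvent integral is evaluated using norm estimates for multiple operator integrals and Bochner integration in Sobolev spaces modulo polynomials.

In this paper we replace both stages by three observations.
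\begin{enumerate}[(1)]
\item Every function $f$ that matters is holomorphic in the right half-plane. For such $f$, the recursion for $\bT^{x,m}_f$ is solved by a Cauchy integral over a fixed circle around the spectrum of $x$.
\item The kernel of this integral vanishes to order $m+1$ at infinity, so we may integrate by parts $m$ times along the circle. The integral over momenta then becomes the scalar identity $\int_{\mathbb R^d}e^{-z|s|^2}ds=(\pi/z)^{d/2}$.
\item For exponential $f$, the same Cauchy integrals solve the heat equation with initial value a Fourier mode $U^n$, up to an explicit error. After $N$ steps the error contains $N$ factors $t$, but only $N+1$ factors $|n|\approx t^{-1/2}$. Summing over $n$ gives \eqref{eq:expansion} to any order.
\end{enumerate}
The only estimate on $e^{-tP}$ that we need is that it is bounded on $\Lt$, uniformly for $t\leq1$. From \cite{SZ,vNSZ} we use definitions but no results.

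Several ingredients are borrowed. Conjugation by Fourier modes is used in \cite{IM1,SZ}, and Poisson summation in \cite{SZ}, where the suggestion is attributed to Connes. The Leibniz computation in Lemma \ref{lem:Cauchy} is the one in \cite[Section 5]{vNSZ}, and it has a counterpart for exponentials in \cite[Lemma 2.1]{IM1}. Cauchy's formula for divided differences is classical; it is applied to the spectral action in \cite{vS}. Comparing a semigroup with a solution of transport equations is the parametrix method of \cite{MP}; see \cite[Chapter 2]{BGV}. What we add is the reduction of the whole theorem to one compact contour, and the direct remainder estimate that this allows. In particular, we need neither a parametric pseudodifferential calculus \cite{LL,LP} nor the theory of multiple operator integrals with unbounded arguments \cite{HMvN}.

\textbf{Plan of the paper.} Section \ref{sct:prelim} fixes notation and Section \ref{sct:main} states the theorem. Observations (1) and (2) are proved in Section \ref{sct:contour}, and observation (3) in Section \ref{sct:heat}. They are combined in Section \ref{sct:proof}.

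\section{Preliminaries}\label{sct:prelim}

We write $\mathbb Z_+=\{0,1,2,\ldots\}$, and $\mathcal O$ denotes the space of holomorphic functions on the half-plane $\{{\rm Re}\,z>0\}$.

\subsection{Multiple operator integrals}

Let $x,b_1,\ldots,b_m$ be bounded operators on a separable Hilbert space, with $x$ self-adjoint. Suppose that, on ${\rm spec}(x)^{m+1}$,
$$\phi(\alpha_0,\ldots,\alpha_m)=\int_\Omega\phi_0(\alpha_0,\omega)\cdots\phi_m(\alpha_m,\omega)\,d\mu(\omega)$$
for a finite measure $\mu$ and bounded measurable functions $\phi_j$. The multiple operator integral
$$T^x_\phi(b_1,\ldots,b_m):=\int_\Omega\phi_0(x,\omega)b_1\phi_1(x,\omega)\cdots b_m\phi_m(x,\omega)\,d\mu(\omega)$$
does not depend on the chosen representation of $\phi$; see \cite[Lemma 4.3]{ACDS} or \cite[Lemma 3.1]{Peller}.

Now let $x$ be positive and invertible. Fix a positively oriented circle $\Gamma$ that lies in $\{{\rm Re}\,z>0\}$ and surrounds ${\rm spec}(x)$, and put
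$$\delta:=\min_{z\in\Gamma}{\rm Re}\,z>0,\qquad R_z:=(z-x)^{-1}.$$
The divided differences of $f\in\mathcal O$ are given inside $\Gamma$ by Cauchy's formula
$$f^{[m]}(\alpha_0,\ldots,\alpha_m)=\frac1{2\pi i}\oint_\Gamma\frac{f(z)\,dz}{(z-\alpha_0)\cdots(z-\alpha_m)}.$$
This is a representation of the above kind, so
\begin{align}\label{eq:MOI}
T^x_{f^{[m]}}(b_1,\ldots,b_m)=\frac1{2\pi i}\oint_\Gamma f(z)\,R_zb_1R_z\cdots b_mR_z\,dz.
\end{align}
We use nothing else about multiple operator integrals.

\subsection{Non-commutative torus}\label{sct:NCT}

The following facts are standard; see, e.g., \cite{HLP}. Let $d\geq2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The von Neumann algebra $\Li$ is generated by unitaries $U_1,\ldots,U_d$ with $U_jU_l=e^{2\pi i\theta_{jl}}U_lU_j$. It has a faithful normal tracial state $\tau$, and the unitaries $U^n:=U_1^{n_1}\cdots U_d^{n_d}$, $n\in\mathbb Z^d$, form an orthonormal basis of the Hilbert space $\Lt$, whose inner product is $\langle u,v\rangle=\tau(u^*v)$. Left multiplication by $b$ is denoted by $\lambda_l(b)$. We set $D_iU^n:=n_iU^n$ and $\Delta:=\sum_iD_i^2$.

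The series $\sum_nb_nU^n$ with rapidly decreasing coefficients form a Fr\'echet algebra $\Ci$ with seminorms $\|D^\alpha b\|_\infty$, $\alpha\in\mathbb Z_+^d$. The $D_i$ are continuous derivations of this algebra. If $b\in\Ci$ is invertible in $\Li$, then $b^{-1}\in\Ci$. For functions with values in $\Ci$, holomorphy, integrals and $O$-estimates are meant with respect to every one of the seminorms.

From now on $P$ is a fixed operator of the form \eqref{eq:P}. Applying $D_i$ to $(z-x)R_z=1$ gives
\begin{align}\label{eq:DR}
D_iR_z=R_z(D_ix)R_z.
\end{align}
By iteration, $D^\alpha R_z$ is a finite sum of products of derivatives of $x$ and one or more factors $R_z$. Hence $z\mapsto R_z\in\Ci$ is holomorphic outside ${\rm spec}(x)$ and is $O(|z|^{-1})$ at infinity.

We give $P$ the domain of the self-adjoint operator $\Delta$. On this domain, $P_0:=\lambda_l(x)\Delta$ is self-adjoint and non-negative for the equivalent inner product $\langle u,x^{-1}v\rangle$, so $-P_0$ generates an analytic semigroup. Since $\|D_iu\|_2^2\leq\|u\|_2\|\Delta u\|_2$, the operator $P-P_0$ is $P_0$-bounded with relative bound zero. A perturbation with relative bound zero of a generator of an analytic semigroup is again such a generator \cite[Theorem III.2.10]{EN}. Thus $e^{-tP}$ is a strongly continuous semigroup, and
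\begin{align}\label{eq:bounded}
\sup_{0\leq t\leq1}\|e^{-tP}\|<\infty.
\end{align}
If $P$ is self-adjoint, this is the usual heat semigroup, and \eqref{eq:bounded} just says that $P$ is bounded from below.

\section{Summary of main results}\label{sct:main}

\subsection{Recursive structure}

Let $\mathcal X$ be the space of finite formal sums $\sum_\alpha b_\alpha\bD^\alpha$, where $b_\alpha\in\Ci$ and $\bD_1,\ldots,\bD_d$ are commuting symbols. Such a sum acts continuously on $\Ci$ by $u\mapsto\sum_\alpha b_\alpha D^\alpha u$. In a product, an element of $\mathcal X$ acts on everything to its right. The following is \cite[Definition 3.1]{vNSZ}, for the functions $f$ that we need.

\begin{defi}\label{def:T}
For $f\in\mathcal O$, the multilinear maps $\bT^{x,m}_f:\mathcal X^{\times m}\to\Ci$, $m\in\mathbb Z_+$, are defined by the rules
\begin{align}
\bT^{x,m}_f(b_1,\ldots,b_m)&=T^x_{f^{[m]}}(b_1,\ldots,b_m),\label{eq:rule1}\\
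\bT^{x,m}_f(\bB_1,\ldots,\bB_m\bD_i)&=\bT^{x,m+1}_f(\bB_1,\ldots,\bB_m,D_ix),\label{eq:rule2}
\end{align}
and, for $1\leq j<m$,
\begin{align}\label{eq:rule3}
\begin{split}
\bT^{x,m}_f(\bB_1,\ldots,\bB_j\bD_i,b_{j+1},\ldots,b_m)
={}&\bT^{x,m+1}_f(\bB_1,\ldots,\bB_j,D_ix,b_{j+1},\ldots,b_m)\\
&+\bT^{x,m}_f(\bB_1,\ldots,\bB_j,D_ib_{j+1},\ldots,b_m)\\
&+\bT^{x,m}_f(\bB_1,\ldots,\bB_j,b_{j+1}\bD_i,\ldots,b_m).
\end{split}
\end{align}
Here $\bB_l\in\mathcal X$ and $b_l\in\Ci$.
\end{defi}

Lemma \ref{lem:Cauchy} shows that exactly one family of maps obeys these rules. The arguments to be inserted are
$$\bA_i:=2x\bD_i+a_i,\qquad\bP:=x\sum_{i=1}^d\bD_i^2+\sum_{i=1}^da_i\bD_i+a.$$
Given $\sA\subseteq\{1,\ldots,m\}$, $\iota:\sA\to\{1,\ldots,d\}$ and $s\in\mathbb R^d$, we put
$$\bW_j^{\sA,\iota}:=\begin{cases}\bA_{\iota(j)}&(j\in\sA),\\ \bP&(j\notin\sA),\end{cases}\qquad
\bW_j^{\sA}(s):=\begin{cases}\sum_is_i\bA_i&(j\in\sA),\\ \bP&(j\notin\sA),\end{cases}$$
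and
$$s^\iota:=\prod_{j\in\sA}s_{\iota(j)},\qquad c_d^{(\iota)}:=\frac1{{\rm vol}(\mathbb S^{d-1})}\int_{\mathbb S^{d-1}}u^\iota\,du.$$
For even $k$, let $F_{k,d}$ be any primitive of order $\frac k2$ of $\alpha\mapsto\alpha^{-d/2}$ on $(0,\infty)$. It extends to an element of $\mathcal O$, because the half-plane is simply connected and two such primitives differ by a polynomial.

\subsection{Main result}

For operators that are not self-adjoint, \cite[Section 4.1]{vNSZ} defines $I_k(P)$ as the integral over $\mathbb R^d$ of the function
\begin{align}\label{eq:Corr}
{\rm Corr}_k(s):=\sum_{\frac k2\leq m\leq k}\ \sum_{\substack{\sA\subseteq\{1,\ldots,m\}\\|\sA|=2m-k}}\frac{(-1)^m}{2\pi}\lim_{L\to\infty}\int_{-L}^LQ\,\bW_1^\sA(s)\,Q\cdots\bW_m^\sA(s)\,Q\;e^{i\lambda}\,d\lambda,
\end{align}
where $s\neq0$ and $Q:=(x|s|^2+i\lambda)^{-1}$. Numbering the factors from right to left instead gives the same sum.

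\begin{thm}\label{thm:main}
Let $d\geq2$, and let $P$ be of the form \eqref{eq:P} with $x$ positive and invertible.
\begin{enumerate}[{\rm(i)}]
\item The operator $e^{-tP}$ is trace class for every $t>0$, and \eqref{eq:expansion} holds with
\begin{align}\label{eq:main}
I_k(P)=(-1)^{\frac k2}\pi^{\frac d2}\sum_{\frac k2\leq m\leq k}\,\sum_{\substack{\sA\subseteq\{1,\ldots,m\}\\|\sA|=2m-k}}\,\sum_{\iota:\sA\to\{1,\ldots,d\}}c_d^{(\iota)}\,\bT^{x,m}_{F_{k,d}}(\bW_1^{\sA,\iota},\ldots,\bW_m^{\sA,\iota}).
\end{align}
\item For every $k\in2\mathbb Z_+$, the right-hand side of \eqref{eq:main} equals $\int_{\mathbb R^d}{\rm Corr}_k(s)\,ds$.
\end{enumerate}
\end{thm}

Part (i) for self-adjoint $P$, together with part (ii), is \cite[Theorem 3.3]{vNSZ}. Part (i) for general $P$ shows that the extended definition of $I_k(P)$ adopted there still gives the heat coefficients.

\section{The recursion as a contour integral}\label{sct:contour}

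For $\vB=(\bB_1,\ldots,\bB_m)\in\mathcal X^{\times m}$ we set
$$\rho_{\vB}(z):=R_z\bB_1R_z\cdots\bB_mR_z\in\Ci,$$
which for $m=0$ is just $R_z$. This function is holomorphic outside ${\rm spec}(x)$. It contains $m+1$ resolvents, so
\begin{align}\label{eq:decay}
\rho_{\vB}(z)=O(|z|^{-m-1}),\qquad z\to\infty.
\end{align}

\begin{lem}\label{lem:Cauchy}
For $f\in\mathcal O$, the rules of Definition \ref{def:T} have exactly one solution, namely
\begin{align}\label{eq:Cauchy}
\bT^{x,m}_f(\vB)=\frac1{2\pi i}\oint_\Gamma f(z)\rho_{\vB}(z)\,dz.
\end{align}
\end{lem}
\begin{proof}
The integral is multilinear in $\vB$, and it satisfies \eqref{eq:rule1} by \eqref{eq:MOI}. The other two rules already hold for $\rho_{\vB}(z)$. Indeed, \eqref{eq:rule2} is \eqref{eq:DR}, and \eqref{eq:rule3} is the Leibniz rule
$$D_i(R_zb_{j+1}u)=R_z(D_ix)R_zb_{j+1}u+R_z(D_ib_{j+1})u+R_zb_{j+1}D_iu$$
for $u=R_zb_{j+2}R_z\cdots b_mR_z$.

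For uniqueness, take arguments of the form $b\bD^\alpha$ and apply the rules to the rightmost symbol $\bD_i$. In each resulting term this symbol has either disappeared or moved one place to the right. After finitely many steps, only terms of the form \eqref{eq:rule1} remain.
\end{proof}

For $r>0$ we write $e_r(z):=e^{-rz}$ and
$$E_m(r;\vB):=r^{-m}\,\bT^{x,m}_{e_r}(\vB).$$

\begin{lem}\label{lem:Gauss}
Let $m\in\mathbb Z_+$ and $\vB\in\mathcal X^{\times m}$.
\begin{enumerate}[{\rm(i)}]
\item The function $r\mapsto E_m(r;\vB)\in\Ci$ extends to an entire function, which is $O(e^{-\delta r})$ on $[0,\infty)$. Moreover, $s\mapsto E_m(|s|^2;\vB)$ is a Schwartz function on $\mathbb R^d$.
\item If $k$ is even and $0\leq k\leq2m$, then
$$\int_{\mathbb R^d}|s|^{2m-k}E_m(|s|^2;\vB)\,ds=(-1)^{\frac k2}\pi^{\frac d2}\,\bT^{x,m}_{F_{k,d}}(\vB).$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $z_0$ be the centre of $\Gamma$. By \eqref{eq:decay}, the Laurent series of $\rho_{\vB}$ near $\Gamma$ has the form $\sum_{j\geq m}\rho_j(z-z_0)^{-j-1}$. Therefore
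$$\kappa(z):=\frac1{2\pi i}\sum_{j\geq m}\frac{(j-m)!}{j!}\,\rho_j\,(z-z_0)^{m-j-1}$$
is holomorphic near $\Gamma$ and satisfies $(-1)^m\kappa^{(m)}=\frac1{2\pi i}\rho_{\vB}$. Integrating by parts $m$ times in \eqref{eq:Cauchy}, we get
\begin{align}\label{eq:parts}
\bT^{x,m}_f(\vB)=\oint_\Gamma f^{(m)}(z)\kappa(z)\,dz\qquad(f\in\mathcal O).
\end{align}
In particular,
\begin{align}\label{eq:E}
E_m(r;\vB)=(-1)^m\oint_\Gamma e^{-rz}\kappa(z)\,dz.
\end{align}
As $\Gamma$ is compact and ${\rm Re}\,z\geq\delta$ on $\Gamma$, this proves (i).

For (ii), put $p:=m-\frac k2\geq0$. If ${\rm Re}\,z>0$, then
$$\int_{\mathbb R^d}|s|^{2p}e^{-z|s|^2}\,ds=\Big(-\frac d{dz}\Big)^p\Big(\frac\pi z\Big)^{\frac d2}=(-1)^p\pi^{\frac d2}F_{k,d}^{(m)}(z).$$
Multiply by $(-1)^m\kappa(z)$ and integrate over $\Gamma$. By Fubini's theorem, \eqref{eq:E} and \eqref{eq:parts}, the result is (ii).
\end{proof}

\section{Approximate solutions of the heat equation}\label{sct:heat}

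\begin{lem}\label{lem:transport}
Let $\bB\in\mathcal X$ and $r\geq0$. Put $u_m(t):=t^mE_m(tr;\bB,\ldots,\bB)$ for $m\geq0$, and $u_{-1}:=0$. Then $u_0(0)=1$, $u_m(0)=0$ for $m\geq1$, and
$$u_m'(t)+rx\,u_m(t)=-\bB u_{m-1}(t)\qquad(t\geq0,\ m\geq0).$$
\end{lem}
\begin{proof}
The initial values are clear, as $u_0(t)=e^{-trx}$. By Lemma \ref{lem:Gauss}(i), both sides of the equation are continuous in $(t,r)$, so we may assume that $t,r>0$. Then \eqref{eq:Cauchy} gives
$$u_m(t)=\frac{r^{-m}}{2\pi i}\oint_\Gamma e^{-trz}R_z(\bB R_z)^m1\,dz.$$
Applying $\frac d{dt}+rx$ multiplies the integrand from the left by $-r(z-x)$, which cancels the first resolvent. What remains is $-\bB u_{m-1}(t)$ if $m\geq1$, and it is zero by Cauchy's theorem if $m=0$.
\end{proof}

Solving these equations by variation of constants would give the terms of the Volterra series of \cite{IM1}. We shall not need that form, nor the convergence of the series.

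For $n\in\mathbb Z^d$ we set $\bB(n):=\bP+\sum_in_i\bA_i$. Since $D_i(uU^n)=(D_iu+n_iu)U^n$, we have
\begin{align}\label{eq:shift}
P(uU^n)=\big(|n|^2xu+\bB(n)u\big)U^n\qquad(u\in\Ci).
\end{align}

\begin{prop}\label{prop:remainder}
Fix an integer $N\geq d$, and put
$$v_n(t):=\sum_{m=0}^Nt^mE_m\big(t|n|^2;\bB(n),\ldots,\bB(n)\big).$$
There is a constant $C$ such that
$$\sum_{n\in\mathbb Z^d}\big\|e^{-tP}U^n-v_n(t)U^n\big\|_2\leq C\,t^{\frac{N+1-d}2}\qquad(0<t\leq1).$$
\end{prop}
\begin{proof}
Apply \eqref{eq:shift} and Lemma \ref{lem:transport}, with $r=|n|^2$ and $\bB=\bB(n)$. We find that $v_n(0)=1$ and, as the sum over $m$ telescopes,
$$\Big(\frac d{dt}+P\Big)\big(v_n(t)U^n\big)=w_n(t)U^n,\qquad w_n(t):=t^N\bB(n)E_N\big(t|n|^2;\bB(n),\ldots,\bB(n)\big).$$
The curve $v_n$ is smooth in $\Ci$, so we may differentiate $\sigma\mapsto e^{-(t-\sigma)P}(v_n(\sigma)U^n)$. This gives Duhamel's formula
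\begin{align}\label{eq:Duhamel}
v_n(t)U^n-e^{-tP}U^n=\int_0^te^{-(t-\sigma)P}\big(w_n(\sigma)U^n\big)\,d\sigma.
\end{align}

Expand the $N+1$ copies of $\bB(n)$ in $w_n(\sigma)$ by multilinearity. We obtain $(d+1)^{N+1}$ terms of the form
$$\sigma^Nn^\beta\,\bB_0E_N(\sigma|n|^2;\bB_1,\ldots,\bB_N),$$
where $n^\beta$ is a monomial of degree at most $N+1$ and $\bB_j\in\{\bP,\bA_1,\ldots,\bA_d\}$. The $\bB_j$ do not depend on $n$. Hence Lemma \ref{lem:Gauss}(i) and comparison with an integral give, for $0<\sigma\leq1$,
$$\sum_{n\in\mathbb Z^d}\|w_n(\sigma)\|_2\leq C_1\sigma^N\sum_{n\in\mathbb Z^d}(1+|n|)^{N+1}e^{-\delta\sigma|n|^2}\leq C_2\,\sigma^{N-\frac{N+1+d}2}=C_2\,\sigma^{\frac{N-1-d}2}.$$
The last function is integrable at $0$ because $N\geq d$. The claim now follows from \eqref{eq:Duhamel} and \eqref{eq:bounded}.
\end{proof}

\section{Proof of the main theorem}\label{sct:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
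For integers $0\leq m\leq k\leq2m$ we define
\begin{align*}
G_{k,m}(s):={}&\sum_{|\sA|=2m-k}E_m\big(|s|^2;\bW_1^\sA(s),\ldots,\bW_m^\sA(s)\big)\\
={}&\sum_{|\sA|=2m-k}\ \sum_{\iota:\sA\to\{1,\ldots,d\}}s^\iota\,E_m\big(|s|^2;\bW_1^{\sA,\iota},\ldots,\bW_m^{\sA,\iota}\big),
\end{align*}
where $\sA$ runs over subsets of $\{1,\ldots,m\}$. We also put $G_k:=\sum_{k/2\leq m\leq k}G_{k,m}$. These are Schwartz functions by Lemma \ref{lem:Gauss}(i).

If $k$ is odd, then $G_k$ is an odd function and its integral vanishes. If $k$ is even, polar coordinates allow us to replace $s^\iota$ by $c_d^{(\iota)}|s|^{2m-k}$ under the integral. Lemma \ref{lem:Gauss}(ii) then shows that
\begin{align}\label{eq:intG}
\int_{\mathbb R^d}G_k(s)\,ds\quad\text{equals the right-hand side of \eqref{eq:main}.}
\end{align}

(i) Let $N\geq d$ and $0<t\leq1$. Expanding $\bB(n)$ by multilinearity and using $t^mn^\iota=t^{k/2}(\sqrt t\,n)^\iota$ for $|\sA|=2m-k$, we get
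\begin{align}\label{eq:v}
v_n(t)=\sum_{m=0}^N\sum_{k=m}^{2m}t^{\frac k2}G_{k,m}(\sqrt t\,n).
\end{align}
In particular $\sum_n\|v_n(t)\|_2<\infty$, so Proposition \ref{prop:remainder} gives $\sum_n\|e^{-tP}U^n\|_2<\infty$. Thus $e^{-tP}$ is a sum of rank one operators with summable norms, and it is trace class. The semigroup law extends this to all $t>0$.

Let $y\in\Li$. Since $\tau$ is a trace, $\langle U^n,y\,v_n(t)U^n\rangle=\tau(y\,v_n(t))$. Computing the operator trace in the basis $(U^n)$ and using Proposition \ref{prop:remainder}, we obtain
$${\rm Tr}(\lambda_l(y)e^{-tP})=\sum_{n\in\mathbb Z^d}\tau(y\,v_n(t))+O\big(t^{\frac{N+1-d}2}\big).$$
For a scalar Schwartz function $g$ with Fourier transform $\hat g$, Poisson summation gives
$$\sum_{n\in\mathbb Z^d}g(\sqrt t\,n)=t^{-\frac d2}\sum_{l\in\mathbb Z^d}\hat g\big(l/\sqrt t\big)=t^{-\frac d2}\int_{\mathbb R^d}g(s)\,ds+O(t^M)\quad\text{for every }M.$$
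We apply this to the functions $g=\tau(y\,G_{k,m})$ arising from \eqref{eq:v}. The terms with $k>N$ are $O(t^{(N+1-d)/2})$. For $k\leq N$, every $m$ with $\frac k2\leq m\leq k$ occurs in \eqref{eq:v}. Hence
$${\rm Tr}(\lambda_l(y)e^{-tP})=\sum_{k=0}^Nt^{\frac{k-d}2}\,\tau\Big(y\int_{\mathbb R^d}G_k(s)\,ds\Big)+O\big(t^{\frac{N+1-d}2}\big).$$
The terms with odd $k$ vanish and $N$ is arbitrary, so (i) follows from \eqref{eq:intG}.

(ii) By \eqref{eq:intG}, it suffices to show that ${\rm Corr}_k(s)=G_k(s)$ for $s\neq0$. Put $r:=|s|^2$ and $\vB:=(\bW_1^\sA(s),\ldots,\bW_m^\sA(s))$. Under the substitution $i\lambda=-rz$ we have $Q=-r^{-1}R_z$ and $d\lambda=ir\,dz$. The term of \eqref{eq:Corr} indexed by $m$ and $\sA$ therefore equals
$$\frac{r^{-m}}{2\pi i}\lim_{L\to\infty}\int_{iL}^{-iL}e^{-rz}\rho_{\vB}(z)\,dz.$$
Close the path by the semicircle of radius $L$ in the right half-plane. By \eqref{eq:decay} and Jordan's lemma, the contribution of the semicircle tends to zero. For large $L$ the closed path winds once, positively, around ${\rm spec}(x)$, so it may be replaced by $\Gamma$. By \eqref{eq:Cauchy}, the term equals $E_m(r;\vB)$. Summing over $m$ and $\sA$ gives $G_k(s)$.
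\end{proof}

\begin{rem}
If one takes the results of \cite{SZ} for granted, as is done in \cite{vNSZ}, then Section \ref{sct:heat} and the proof of part {\rm(i)} can be skipped. Section \ref{sct:contour}, \eqref{eq:intG} and the proof of part {\rm(ii)} then replace \cite[Sections 4--7]{vNSZ} in the proof of the formula.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} I. G. Avramidi and T. Branson, \emph{Heat kernel asymptotics of operators with non-Laplace principal part}, Rev. Math. Phys. \textbf{13} (2001), 847--890.

\bibitem{ACDS} N. A. Azamov, A. L. Carey, P. G. Dodds and F. A. Sukochev, \emph{Operator integrals, spectral shift, and spectral flow}, Canad. J. Math. \textbf{61} (2009), 241--263.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{CF} A. Connes and F. Fathizadeh, \emph{The term $a_4$ in the heat kernel expansion of noncommutative tori}, M\"unster J. Math. \textbf{12} (2019), 239--410.

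\bibitem{CM} A. Connes and H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem{CT} A. Connes and P. Tretkoff, \emph{The Gauss--Bonnet theorem for the noncommutative two torus}, in: Noncommutative geometry, arithmetic, and related topics, Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-parameter semigroups for linear evolution equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem{FK2} F. Fathizadeh and M. Khalkhali, \emph{Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. \textbf{7} (2013), 1145--1183.

\bibitem{FK4} F. Fathizadeh and M. Khalkhali, \emph{Scalar curvature for noncommutative four-tori}, J. Noncommut. Geom. \textbf{9} (2015), 473--503.

\bibitem{HLP} H. Ha, G. Lee and R. Ponge, \emph{Pseudodifferential calculus on noncommutative tori, I. Oscillating integrals}, Internat. J. Math. \textbf{30} (2019), 1950033.

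\bibitem{HMvN} E.-M. Hekkelman, E. McDonald and T. D. H. van Nuland, \emph{Multiple operator integrals, pseudodifferential calculus, and asymptotic expansions}, arXiv:2404.16338.

\bibitem{IM1} B. Iochum and T. Masson, \emph{Heat trace for Laplace type operators with non-scalar symbols}, J. Geom. Phys. \textbf{116} (2017), 90--118; arXiv:1607.06070.

\bibitem{IM2} B. Iochum and T. Masson, \emph{Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori}, J. Geom. Phys. \textbf{129} (2018), 1--24; arXiv:1707.09657.

\bibitem{LL} G. Lee and M. Lesch, \emph{Weakly parametric pseudodifferential calculus for twisted $C^*$-dynamical systems}, arXiv:2307.00435.

\bibitem{LP} G. Lee and R. Ponge, \emph{Functional calculus for elliptic operators on noncommutative tori, I}, arXiv:1911.05500.

\bibitem{Lesch} M. Lesch, \emph{Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, J. Noncommut. Geom. \textbf{11} (2017), 193--223; arXiv:1405.0863.

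\bibitem{Liu} Y. Liu, \emph{General rearrangement lemma for heat trace asymptotic on noncommutative tori}, arXiv:2004.05714.

\bibitem{MP} S. Minakshisundaram and \AA. Pleijel, \emph{Some properties of the eigenfunctions of the Laplace-operator on Riemannian manifolds}, Canad. J. Math. \textbf{1} (1949), 242--256.

\bibitem{vNSZ} T. van Nuland, F. Sukochev and D. Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.

\bibitem{Peller} V. V. Peller, \emph{Multiple operator integrals and higher operator derivatives}, J. Funct. Anal. \textbf{233} (2006), 515--544.

\bibitem{vS} W. D. van Suijlekom, \emph{Perturbations and operator trace functions}, J. Funct. Anal. \textbf{260} (2011), 2483--2496.

\bibitem{SZ} F. Sukochev and D. Zanin, \emph{Local invariants of noncommutative tori}, St. Petersburg Math. J. \textbf{35} (2024), 377--415. Our description follows arXiv:1910.00758.

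\end{thebibliography}

\end{document}
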